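# Detecting barriers to transport: a necessary and sufficient finite-scale criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regions where the Finite Scale Lyapunov Exponent (FSLE) vanishes are commonly read as barriers to transport. On a finite record this indication is neither necessary nor sufficient. We replace it by an exact criterion for time-periodic, incompressible, two-dimensional flows. The criterion asks that, in the region explored by a small patch of tracers, the FSLE at amplification $r$ stay within a factor $K$ of $(\ln r)/r$. We prove that if this holds on a finite lattice of tracers, for a time polynomial in $K$, then a permanent KAM barrier passes within $1/K$ of the centre of the patch. Conversely, every KAM barrier of finite order, including shearless ones, is detected for all large $K$. No nearby integrable flow, candidate curve or rotation number is needed. For aperiodic flows the same test yields a closed material line that resists filamentation for a long finite time.

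## 1 Introduction

Whether fluid can cross a jet, or the edge of a vortex, is a basic question in the study of the ocean and the atmosphere. In a two-dimensional incompressible flow a tracer $z=(x,y)$ obeys

$$\dot x=\psi_y,\qquad \dot y=-\psi_x . \tag{1}$$

When the stream function $\psi$ is periodic in time, the KAM curves of (1) are impermeable forever. They are defined by infinite-time behaviour, while a diagnostic can only follow finitely many tracers for a finite time.

Boffetta, Lacorata, Redaelli and Vulpiani [1] compared several diagnostics on a meandering jet and on the polar vortex. They found numerically that the FSLE [2] performs best, barriers appearing as regions where it vanishes. Karrasch and Haller [3] later proved that certain FSLE ridges signal ridges of the Finite Time Lyapunov Exponent (FTLE), and showed that others are false positives. Trenches of the FTLE were proposed as markers of KAM-like barriers [4], but a trench need not be a jet core [5]. Variational methods [5,6] select material curves that are distinguished over the observed interval.

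The theorems we know on chaos indicators start from an invariant torus and deduce the behaviour of the indicator. Examples are the linear growth of tangent vectors [7] and the fast convergence of weighted averages and of frequency analysis [8,9]. Existence of a torus can be certified by *a posteriori* KAM theorems [10,11], which require an accurate parametrization of the torus, a Diophantine frequency and a torsion estimate. Closest in spirit to our work are two rigidity results whose hypotheses are global and hold for infinite time. Frączek [12] classified ergodic torus maps whose derivatives grow polynomially. Arcostanzo, Arnaud, Bolle and Zavidovique [13] found KAM tori in Tonelli systems without conjugate points.

Here we prove that a finite record of pair separations, with no other dynamical input, implies the existence of a KAM barrier, and that every barrier of finite order produces such a record. To our knowledge the first implication is new, for the FSLE or any other Lyapunov-type diagnostic.

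Section 2 defines the barriers and the test. Section 3 contains the results and their proofs, and Section 4 discusses their scope.

## 2 Characterization of barriers by relative dispersion

Let $\psi$ be $C^\infty$, of period one in time, and zero outside a disc, which we call the basin. A zonally periodic channel or a polar cap reduces to this case: one uses an equal-area map to the plane and cuts off the single-valued $\psi$ far from the region of interest. This covers the meandering jet of [1].

Let $f$ be the period map and $M_n=Df^n$, so that $\det M_n=1$. We take an integer $K\ge2$, at least equal to the radius of the basin, such that

$$\|D^if\|\le K,\qquad 1\le i\le \ell . \tag{2}$$

The absolute constant $\ell$ is fixed below.

### 2.1 The KAM barriers

Let $\Gamma$ be a smooth Jordan curve on which some iterate $f^q$ is smoothly conjugate to a rotation by a Diophantine number $\omega$. For every $k$ there are smooth coordinates near $\Gamma=\{I=0\}$ in which $f^q$ has the Birkhoff normal form [14]

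$$(\theta,I)\mapsto(\theta+\omega+\omega_1I+\dots+\omega_kI^k,\;I)+O(I^{k+1}). \tag{3}$$

We call $\Gamma$ a *KAM barrier of order $j$* if $\omega_j$ is the first nonzero coefficient. Order one is the usual twist case, and order two is a shearless jet core.

Two images $f^i\Gamma$ are equal or disjoint, because their intersection is closed and invariant under an irrational rotation. A circle homeomorphism commuting with an irrational rotation is itself a rotation, so $q$ may be taken to be the least period of $\Gamma$.

We use Moser's twist theorem in the following form [15,16]. There is an integer $l$ such that every $C^\infty$ exact area-preserving embedding of $(\mathbb R/\mathbb Z)\times[1,2]$ in the cylinder, sufficiently $C^l$-close to $(\theta,\rho)\mapsto(\theta+\rho,\rho)$, has a $C^\infty$ invariant curve $Z(\theta)$ on which it acts as $\theta\mapsto\theta+\omega_*$, with $\omega_*=(1+\sqrt5)/2$. Moreover $Z$ tends to $(\theta,\omega_*)$ in $C^1$ as the perturbation tends to zero. We set $\ell=2l+10$.

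### 2.2 The ballistic FSLE test

Fix an observation time $N$, and release tracers from the nodes of a square lattice of spacing $\delta=N^{-5}$. The amplification at a node $z$ is

$$G_n(z)=\frac1\delta\max_{z'}|f^n(z')-f^n(z)|, \tag{4}$$

where $z'$ runs over $z+(\delta,0)$ and $z+(0,\delta)$. We call the node, and the lattice cell centred on it, *ballistic* if

$$n/K\le G_n(z)\le Kn,\qquad 1\le n\le N. \tag{5}$$

If $\tau$ is a time at which $G_n$ crosses the threshold $r$, the local FSLE is $\lambda_r=(\ln r)/\tau$. Up to the rounding of times to whole periods, (5) says that

$$\frac1K\,\frac{\ln r}{r}\le\lambda_r\le K\,\frac{\ln r}{r} \tag{6}$$

throughout the record. When a threshold is crossed several times, (6) is required of every crossing.

For a set $E$ of nodes, let $E^+$ consist of the nodes within $2/K$ of some $f^n(z)$ with $z\in E$ and $0\le n\le N$. A node $z_0$ *passes the test* if all nodes of $\{z_0\}^{+++}$ are ballistic. In words, we advect and slightly thicken three times, and check (5) on the region so explored. This takes at most $O(K^2N^{10})$ trajectories of $N$ periods each.

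## 3 Results

**Theorem 1.** *There is an absolute constant $A$ with the following property. If $N\ge K^A$ and $z_0$ passes the test, then a KAM barrier of order one passes within $1/K$ of $z_0$.*

**Theorem 2.** *Let $z$ lie on a KAM barrier of order $j$, and let $N=K^A$. For all large $K$, some node within $O(K^{-1/(j+1)})$ of $z$ passes the test.*

**Corollary.** *Let $N=K^A$.*

*(i) If there is no KAM barrier, no node ever passes. Otherwise the set of passing nodes converges in Hausdorff distance, as $K\to\infty$, to the closure of the union of the KAM barriers.*

*(ii) Suppose that $z_0$ passes, and that the tested cells lie in an open annulus covered by ballistic cells. Then the barrier goes once around this annulus and is invariant under $f$. Every $f$-invariant KAM barrier is detected in this way, in an annulus parallel to it.*

For an annulus going around a channel, part (ii) is a necessary and sufficient condition for a cross-stream KAM barrier.

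The proof of Theorem 1 takes Sections 3.1–3.5. Linear growth singles out a slow direction and an almost conserved measure of transverse distance. A stretched material line follows the slow direction and must almost close. Near the resulting loop there is a curve of almost periodic points, next to which Moser's theorem applies.

We write $P$ for a number $K^c$, where $c$ is an absolute constant that may change from line to line. No such exponent depends on $N$, and $A$ is chosen last.

### 3.1 From tracers to tangent vectors

**Lemma 1.** *Suppose that $G_n(z)\le Kn$ for $1\le n\le N$, or that $\|M_n(z)\|\le Kn$ for $1\le n\le N$. Then for $|z'-z|\le\delta$ and $n\le N$,*

$$\tfrac12G_n(z)\le\|M_n(z')\|\le2G_n(z).$$

*Proof.* We show by induction that $U_n=M_n(z)^{-1}M_n(z')$ is within $1/10$ of the identity for all such $z'$. Integrating along the two lattice edges then gives
$$0.6\,\|M_n(z)\|\le G_n(z)\le1.1\,\|M_n(z)\|.$$
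This implies the claim and, under either hypothesis, $\|M_n(z')\|\le2KN$.

For the induction step write $U_{j+1}=(1+E_j)U_j$, where
$$E_j=M_j(z)^{-1}\big[Df(f^jz)^{-1}Df(f^jz')-1\big]M_j(z).$$
For $j<n$ we have $|f^jz'-f^jz|\le2KN\delta$, so $\|E_j\|\le8K^5N^3\delta$. Hence $\|U_n-1\|\le\exp(8K^5/N)-1\le1/10$. ∎

Assume now that $z_0$ passes. Let $D$ be the open disc of radius $1/K$ about $z_0$. Let $\Omega$ be the open $1/K$-neighbourhood of $\bigcup_{n=0}^Nf^nD$, and put $W=\bigcup_{n=0}^Nf^n\Omega$.

By Lemma 1, the trajectory of a point in a ballistic cell stays within $2KN\delta$ of that of its node. Thus $D$, $\Omega$ and $W$ are covered by the cells of $\{z_0\}^+$, $\{z_0\}^{++}$ and $\{z_0\}^{+++}$ respectively. On $W$ we therefore have

$$\frac n{2K}\le\|M_n\|\le2Kn,\qquad1\le n\le N. \tag{7}$$

In particular $W$ lies in the basin.

Differentiating $f^{n+1}=f\circ f^n$ gives a linear recursion for $D^if^n$, forced by a polynomial in lower derivatives. Its propagators $M_nM_j^{-1}$ have norm at most $(2Kn)^2$. Induction on $i$ gives, on $W$,

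$$\|D^if^n\|\le(Kn)^c,\qquad 1\le i\le\ell . \tag{8}$$

### 3.2 The slow direction and the transverse form

For $n\ge4K$ we have $\|M_n\|\ge2$, so the least stretched direction $e_n$ of $M_n$ is a smooth line field on $W$. Its derivatives up to order $\ell-1$ are bounded by $(Kn)^c$.

We compare these directions as in the usual proof of Oseledets' theorem. Every unit vector $v$ satisfies $|M_nv|\ge\|M_n\|\sin\angle(v,e_n)$. Since $|M_{n+1}e_n|\le K/\|M_n\|$, we get $\sin\angle(e_n,e_{n+1})\le4K^3/n^2$. With $e=e_N$, summation gives

$$\angle(e_n,e)\le P/n,\qquad |M_ne|\le P. \tag{9}$$

By (7) the second bound also holds for $n<4K$. If the segment $[z,z']$ lies in $W$, it follows that

$$\angle(e(z),e(z'))\le P/n+(Kn)^c|z-z'|,\qquad4K\le n\le N. \tag{10}$$

Fix $\tilde e=e_k$, with $k\le P$ so large that $\angle(\tilde e,e)\le1/100$. The derivatives of $\tilde e$ up to order $\ell-1$ are bounded by $P$. Locally we represent line fields by unit vectors. Put $n_*=\lfloor\sqrt N\rfloor$ and $\varepsilon=1/n_*$.

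**Lemma 2.** *For $z\in\Omega$ and $1\le j\le3n_*$,*

$$1/P\le|M_je|\le P,\qquad\angle\big(M_je,\,e(f^jz)\big)\le P/N, \tag{11}$$

$$M_je^\perp=S_j\,M_je+O(P). \tag{12}$$

*For $j\ge P$ the numbers $S_j$ have the same sign, and $j/P\le|S_j|\le Pj$.*

*Proof.* Write $M_je=av$ with $|v|=1$ and $a>0$. Then $M_je^\perp=bv+a^{-1}v^\perp$, where $|b|$ and $a^{-1}$ are at most $2Kj$.

Let $B=M_{N-j}(f^jz)$, so that $BM_j=M_N$. Since $|M_Ne|\le1$, we have $|Bv|\le1/a$. Also
$$|Bv^\perp|=a\,|M_Ne^\perp-bBv|\le2KNa+2Kj .$$
By (7) at $f^jz$,
$$N/(4K)\le\|B\|\le2KNa+4Kj,$$
and so $a\ge1/(16K^2)$. Then $|Bv|\le P$, which puts $v$ within $P/N$ of $e_{N-j}(f^jz)$. With (9), this proves (11).

Equation (12) holds with $S_j=b/a$, and (7) gives the bounds on $|S_j|$. Applying $Df$ to (12) gives $|S_{j+1}-S_j|\le P$. The sign therefore cannot change once $j$ exceeds a suitable $P$. ∎

**Lemma 3.** *On $\Omega$ there is a smooth one-form $\alpha$, whose sign is fixed by a local orientation of $e$, such that:*

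*(a) $|\alpha(e)|\le P\varepsilon$ and $1/P\le|\alpha(e^\perp)|\le P$;*

*(b) $|d\alpha|\le P\varepsilon$;*

*(c) if $q\le n_*$ and $z,f^qz\in\Omega$, then $|(f^q)^*\alpha-\alpha|\le Pq\varepsilon$ at $z$, provided $e(f^qz)$ is oriented like $M_qe(z)$.*

*Proof.* Orient $\tilde e$ at $f^jz$ like $M_je(z)$, and put
$$\alpha_j=\frac1j\,(f^j)^*(\tilde e\cdot dz),\qquad\alpha=\frac1{n_*}\sum_{j=n_*+1}^{2n_*}\alpha_j .$$
By Lemma 2, $\alpha_j(e)=O(P/j)$ and
$$\alpha_j(e^\perp)=(S_j/j)\,\tilde e\cdot M_je+O(P/j).$$
The leading terms have one sign and modulus between $1/P$ and $P$. This gives (a).

Since $f^j$ preserves area, $|d\alpha_j|=|\operatorname{curl}\tilde e|\circ f^j/j\le P/j$. This gives (b).

Finally $(f^q)^*\alpha_j=(1+q/j)\alpha_{j+q}$. The sum telescopes and $|\alpha_j|\le P$, which gives (c). ∎

### 3.3 A closed material line

Fix $w=1/P$ so small that $20w<1/K$ and $20w\sup_W|D\tilde e|<1/100$. Let $m\le n_*$ be a large integer. Until further notice the exponents in $P$ do not depend on $m$.

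For $\varepsilon\le\kappa\le1/100$, a *$\kappa$-leaf* is a smooth curve within $1/(2K)$ of $f^mD$ whose tangent is within angle $\kappa$ of $e$. All leaves used below can be prolonged by $w$ at both ends, and we assume this.

Let $\Lambda(s)$ be a $\kappa$-leaf parametrized by arclength, and let $\nu(s)$ be a continuous unit normal to $\tilde e(\Lambda(s))$. The map
$$T(s,h)=\Lambda(s)+h\nu(s),\qquad|h|\le w,$$
has differential within $1/20$ of an isometry and is injective on squares of side $2w$. Pull $\alpha$ back to this strip and put $H(s,h)=\int_0^h\alpha(\partial_h)\,dh'$.

By Lemma 3(b), $\partial_sH=\alpha(\partial_s)-\alpha(\Lambda'(s))+O(P\varepsilon)$. Lemma 3(a) then gives

$$|h|/P\le|H|\le P|h|,\qquad|dH-\alpha|\le P\kappa . \tag{13}$$

Along any other $\kappa$-leaf, lifted to the strip, $H$ changes by at most $P\kappa$ per unit length. If that leaf starts at height $h_0$, then after a length $t$ inside the strip

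$$|h|\le P(|h_0|+\kappa t). \tag{14}$$

**Lemma 4.** *There is $d=1/P\le w/100$ such that, on a $\kappa$-leaf of length at most $d/\kappa$, the tangents at any two points at distance at most $d$ make an acute angle.*

*Proof.* Suppose the tangents at $s_1<s_2$ violate this. They are then nearly opposite, so $s_2-s_1>w$. Lift the reversed arc to the strip,
$$\Lambda(s_2-t)=T(s(t),h(t)),$$
starting within $2d$ of $(s_1,0)$. We have $s'(t)\ge1/2$. By (14), $|h|\le3Pd<w$ for $d$ small, so the lift continues until $s(t)=s_2-t$.

At that instant $\Lambda(s)=\Lambda(s)+h\nu(s)$, so $h=0$. Local injectivity of $T$ forces the lift to equal $(s_2-t,0)$ nearby. This contradicts $s'>0$. ∎

**Lemma 5.** *There is an absolute $\beta>0$ such that, for $P\le m\le n_*$, some smooth Jordan curve $\gamma$ meeting $f^mD$ is a $\kappa'$-leaf with $\kappa'=Pm^{-\beta}$. Its length $L$ lies between $1/P$ and $P$, and its derivatives up to order $\ell$ are at most $(Km)^c$. Its map $T$ embeds the annulus $\mathcal A=(\mathbb R/L\mathbb Z)\times[-d/10,d/10]$.*

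*Proof. A long leaf.* Let $\sigma\subset D$ be the segment of length $w$ centred at $z_0$ and normal to $\tilde e(z_0)$. By Lemma 2, $f^m\sigma$ is a simple $\kappa$-leaf, with $\kappa=P/m$, of length at least $m/P$. Take a middle subarc $\Lambda$ of length between $m/P$ and $d/\kappa$.

*A close return.* Choose a maximal $d/100$-separated set $\{z_i\}$ in $\Lambda$. It has at most $P$ points. Let $\Sigma_i$ be the segment of length $d$ centred at $z_i$ and normal to $\tilde e(z_i)$.

By Lemma 4, $\Lambda$ always crosses $\Sigma_i$ in the same direction. Since $\Lambda$ is simple, its successive crossings are monotonically ordered on $\Sigma_i$. This is the Jordan curve argument of Poincaré and Bendixson: the arc between consecutive crossings, closed by a piece of $\Sigma_i$, bounds a region that the rest of $\Lambda$ cannot leave.

Every point of $\Lambda$ away from its ends is within arclength $d/50$ of a crossing of some $\Sigma_i$ that lies within $d/20$ of $z_i$. Call such crossings central. Cut $\Lambda$ into at least $m/P$ windows of length $P$, each containing more interior points spaced by $d$ than there are segments.

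Each window then contains two central crossings of one segment. By monotonicity it contains two consecutive central crossings. The gaps so obtained from different windows do not overlap on any one segment, so their total length is at most $P$. One gap is therefore at most $P/m$. The corresponding arc has length at most $P$, and at least $w$ because it returns to $\Sigma_i$.

*Closing the arc.* Take Cartesian coordinates with $\Sigma_i$ on the $y$-axis and $\Lambda$ crossing it towards positive $x$. For $-d/10\le x\le0$, the pieces of leaf arriving at the first and second crossings are graphs $y_1(x)$ and $y_2(x)$. By (14), $|y_1-y_2|\le P/m$.

Replace the final piece $y_2$ of the arc by $(1-\chi)y_2+\chi y_1$. Here $\chi$ is a smooth step, equal to $0$ near $-d/10$ and to $1$ near $0$. This gives a smooth closed curve $\gamma$, and (8) bounds its derivatives.

The new slope is a convex combination of $y_1'$ and $y_2'$, up to $O(P/m)$. Using (10) with $n\approx m^\beta$ and $\beta=1/(c+1)$, we see that $\gamma$ is a $Pm^{-\beta}$-leaf.

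The curve is simple. Indeed, another part of the arc meeting the new piece would reach $\Sigma_i$ within a length $d/9$, whereas our two crossings are consecutive.

*Embedding.* Along a transversal segment, adjacent crossings by a Jordan curve have opposite directions. By Lemma 4, $\gamma$ therefore meets the segment of length $d$ centred at $\gamma(s)$ and parallel to $\nu(s)$ only once.

If $T(s,h)=T(s',h')$ with $|h|,|h'|\le d/10$, then $\gamma$ crosses this segment within arclength $d/4$ of $s'$. Hence $|s-s'|\le d/4$ modulo $L$, and local injectivity finishes the proof. ∎

### 3.4 A curve of almost periodic points

We identify $\mathcal A$ with its image and orient $e$ there by increasing $s$. Then $\alpha$ and $H$ are single-valued, and (13) holds with $\kappa'$ in place of $\kappa$. Let $\mathcal A_1=\{|h|\le d_1\}$. We shall choose $d_1=1/P$ small, then an integer $Q\le P$ large, and then $m$.

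Let $D'\subset\mathcal A_1$ be a disc of radius $d_1/2$ centred on $\gamma$. Its images have equal areas and lie in the basin, so three of the sets $f^{iQ}D'$ with $0\le i\le P$ have a common point. Thus one orbit visits $D'$ three times.

At least one of the three passages between these visits preserves the orientation of $e$, since the sign of the longest passage is the product of the other two. We obtain $g=f^q$, with $Q\le q\le PQ$, and a point $z_*$ such that $z_*,gz_*\in D'$ and $Dg(z_*)$ preserves that orientation.

We claim that $g\mathcal A_1\subset\mathcal A$. Join $z_*$ to any $z\in\mathcal A_1$ by a path in $\mathcal A_1$ of length at most $2L$. As long as the image of the path stays in $\mathcal A$, the orientation is preserved by continuity. Then (7), (13) and Lemma 3(c) give
$$|d(H\circ g-H)|\le Pq\kappa' .$$
Take $m$ so large that $PqL\kappa'\le d_1$. The image of the path then has $|h|\le Pd_1$, which is less than $d/20$ for $d_1$ small. It cannot reach the boundary of $\mathcal A$, and the claim follows.

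Write a lift of $g$ as $(s,h)\mapsto(X,Y)$. Since $M_q\gamma'=M_qe+O(Pq\kappa')$, the function $X(s,0)$ is increasing when $m$ is large. The curve $g\gamma$ is simple, so it goes exactly once around the annulus. Hence $X(s+L,h)=X(s,h)+L$, and $X(s,0)-s$ oscillates by less than $L$.

Applying Lemma 2 to the vector $\nu$ gives, for $Q$ large,

$$q/P\le|\partial_hX|\le Pq\quad\text{on }\mathcal A_1 . \tag{15}$$

Choose one integer $p$ for which $X(s,0)-s-pL$ takes values in $[L,3L]$, and another for which it takes values in $[-3L,-L]$. By (15) the equation

$$X(s,\varphi(s))=s+pL \tag{16}$$

has a smooth periodic solution for each of them. This is the classical construction from the twist case of the Poincaré–Birkhoff theorem. The two solutions $\varphi_\pm$ have opposite signs, with
$$1/(Pq)\le\pm\varphi_\pm\le P/q .$$
We take $Q$ so large that the band $|h|\le2P/Q$, with this last $P$, lies in $\mathcal A_1$ and has smaller area than $D$.

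All the conditions on $m$ are met by a fixed power of $K$. From now on $q$ and $m$ are absorbed in $P$, and $\varepsilon$ is the only remaining small parameter.

Let $C$ be the graph of either solution $\varphi$. By (16), $g$ maps $(s,\varphi(s))$ to $(s,\varphi(s)+F(s))$ for some function $F$. If $F$ never vanished, $C$ and $gC$ would be strictly nested Jordan curves enclosing equal areas. So $F(s_0)=0$ for some $s_0$.

Apply Stokes' theorem between $C$ and $gC$, over the interval $[s_0,s]$. By Lemma 3(b) and (c),
$$\int_{\varphi(s)}^{\varphi(s)+F(s)}\alpha(\partial_h)\,dh=\int_{C[s_0,s]}(g^*\alpha-\alpha)+O(P\varepsilon)=O(P\varepsilon).$$
Since $|\alpha(\partial_h)|\ge1/P$, we conclude that

$$|F|\le P\varepsilon . \tag{17}$$

### 3.5 The invariant curve

Tori filled with periodic orbits are known to be accumulated by KAM tori [13]. We need a quantitative version of that idea which tolerates the error (17).

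Let $J$ be the absolute Jacobian of $T$, and put $y=\int_{\varphi(s)}^hJ\,dh'$. The coordinates $(s,y)$ preserve area, and $C=\{y=0\}$. Let $b(s)=\partial_yX$ on $C$, so that $1/P\le|b|\le P$. Define
$$\Theta=\int_0^L|b|^{-1/2}ds,\qquad\theta=\frac1\Theta\int_0^s|b|^{-1/2}ds',\qquad I=\Theta\,|b|^{1/2}y .$$
These coordinates also preserve area. For $|I|\le1/P$, Taylor's formula gives $g$ as

$$\begin{aligned}\theta'&=\theta+b_0I+I^2R_1(\theta,I),\\ I'&=F_0(\theta)+F_1(\theta)I+F_2(\theta)I^2+I^3R_2(\theta,I),\end{aligned} \tag{18}$$

with $b_0=\pm\Theta^{-2}$. Reflecting $\theta$ if necessary, we take $b_0>0$.

By (8), Lemma 5 and the implicit function theorem, the map (18) has derivatives bounded by $P$ up to order $\ell-3$. By (17), $|F_0|\le P\varepsilon$. Since $\ell-3\ge2(l+2)$, interpolation gives $\|F_0\|_{C^{l+2}}\le P\varepsilon^{1/2}$.

The Jacobian of (18) equals one. Its terms of order $0$ and $1$ in $I$ yield
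$$F_1=1+b_0F_0',\qquad2F_2=b_0^2F_0''+2R_1(\theta,0)F_0' .$$
Thus $F_1-1$ and $F_2$ are $O(P\varepsilon^{1/2})$ in $C^l$.

Put $I=\mu\rho$ and $t=b_0\mu$. For $|\rho|\le3$ the map becomes
$$(\theta,\rho)\mapsto(\theta+t\rho,\rho)+t\,E(\theta,\rho),\qquad\|E\|_{C^l}\le P\big(\mu+\varepsilon^{1/2}\mu^{-2}\big).$$
Iterate it $\lfloor1/t\rfloor$ times. We apply the discrete Gronwall inequality to the orbit, and then to its derivatives of orders $1,\dots,l$ in turn. On $1\le\rho\le2$ the iterate differs from $(\theta+\rho,\rho)$ by $O(t+\|E\|_{C^l})$ in $C^l$. It is exact, because a Jordan curve and its image enclose the same area in the plane.

Choose $\mu=1/P$ small, and finally $A$ large. Moser's theorem then gives a smooth invariant curve with Diophantine rotation number. Along it the derivative of the iterate is close to a unit shear. Transverse vectors therefore grow linearly, so $\omega_1\neq0$ in (3). The curve is a KAM barrier of order one.

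We obtain two such barriers $\Gamma_\pm$, within $P\mu$ of the graphs of $\varphi_\pm$. For small $\mu$ they lie on opposite sides of $\gamma$, and the region between them has smaller area than $D$. The connected set $f^mD$ meets $\gamma$ and cannot fit in that region, so it meets $\Gamma_+$ or $\Gamma_-$. The preimage of that curve under $f^m$ is a KAM barrier meeting $D$. This proves Theorem 1. ∎

### 3.6 Detection of every barrier

*Proof of Theorem 2.* Constants may now depend on $f$ and on the barrier $\Gamma$. Put $\eta=K^{-1/(j+1)}$, and fix $k$ in (3) so that $N^4\eta^k\to0$ as $K\to\infty$. Near $f^i\Gamma$, for $0\le i<q$, use the coordinates transported by $f^i$.

While $|I|\le2\eta$, one application of $f^q$ changes $I$ by $O(\eta^{k+1})$. An orbit starting with $|I-\eta|\le\eta/2$ thus changes $I$ by $o(\eta)$ during $N$ periods. Along it
$$Df^q=\begin{pmatrix}1&s\\0&1\end{pmatrix}+O(\eta^k),$$
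where the numbers $s$ have one sign and $c_1\eta^{j-1}\le|s|\le c_2$.

Partial products of the unperturbed matrices have norm $O(N)$. The errors therefore change the full product by a factor $1+O(N^3\eta^k)$. Using also $\|M_n\|\ge1$, we get
$$c_3\,n\,\eta^{j-1}\le\|M_n\|\le c_4\,n,\qquad1\le n\le N .$$
Since $K\eta^{j-1}\to\infty$, Lemma 1 shows that all nodes with $|I-\eta|\le\eta/2$ are ballistic for large $K$.

Let $z_0$ be the node nearest to the point with $I=\eta$ and the same $\theta$ as $z$. Each of the three thickenings changes $I$ by $O(1/K)=o(\eta)$. All tested nodes therefore have $I=\eta(1+o(1))$, and $z_0$ passes. ∎

*Proof of the Corollary.* Part (i) follows from the two theorems, since the closure of the union of the barriers is compact.

For (ii), note that $\tilde e$ is defined and continuous on all ballistic cells. Both $\gamma$ and $f\gamma$ are nearly tangent to it, so it has index one along them. Neither curve can then bound a disc in the given annulus.

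Hence $\Gamma_\pm$ and $f\Gamma_\pm$ go around the annulus. They enclose equal areas, so they intersect, and by Section 2.1 they coincide. For the converse, use the annulus $|I-\eta|<\eta/4$ of the preceding proof, with $q=1$. ∎

### 3.7 Why a vanishing FSLE is not enough

The lower bound in (5) cannot be dropped. There are weakly mixing area-preserving diffeomorphisms of the disc that are arbitrarily $C^\infty$-close to the identity and agree with a rotation to infinite order at the boundary [17,18]. They extend to period maps of flows of our type.

Given $N$, such a map can be chosen with $G_n\le2$ for all $n\le N$. Its FSLE is then recorded as zero everywhere, for every $r>2$. Yet no periodic Jordan curve enters the open disc, because all powers of the map are ergodic there.

Nor is a vanishing FSLE necessary. In the channel flow with velocity $(y,0)$ every streamline is impermeable, while $\lambda_r\simeq(\ln r)/r>0$.

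The single-valuedness of $\psi$ is also needed. The velocity field $(y,a)$ on the cylinder, with $a\ne0$, is ballistic everywhere, but all tracers drift across the stream.

### 3.8 Aperiodic flows

Without periodicity no finite record can constrain the distant future, but a finite-time statement survives. Replace $f$ by the flow maps over successive unit intervals, all satisfying (2) in a common basin. Let each node carry a release time, from which (4) is measured. In forming $E^+$, release the new nodes at the time when the old tracer passes near them.

**Proposition.** *There are absolute constants $c,\beta'>0$ with the following property. If $N\ge K^A$ and $z_0$, released at time zero, passes this test, then at time $\lfloor\sqrt N\rfloor$ the advected disc $D$ meets a smooth Jordan curve whose line elements are stretched by factors between $K^{-c}$ and $K^c$ at each of the next $\lfloor N^{\beta'}\rfloor$ integer times.*

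*Proof.* Lemmas 1, 2, 4 and 5, and parts (a) and (b) of Lemma 3, do not use periodicity once $\Omega$, $W$, $e$ and $\tilde e$ are indexed by time. Take $m=n_*$ in Lemma 5. Then $M_j\gamma'=M_je+O(Pjm^{-\beta})$. By (11), the claim holds with $\beta'=\beta/4$ when $A$ is large. ∎

## 4 Conclusions

In a periodic flow, the FSLE signature of a KAM barrier is the law $\lambda_r\asymp(\ln r)/r$ over a range of amplifications. A finite observation of this law proves that a permanent barrier exists and locates it. Every KAM barrier of finite order is found in this way, a shearless core being detected through the shear on its flanks. This turns the numerical indication of [1] into an equivalence.

The lattice is fine enough for the pairs to remain in the linear regime, so the same information is contained in the full time history of the FTLE. What the proof uses is a two-sided bound across many scales.

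The result has three limitations. The exponent $A$ is absolute but large, and we have not evaluated it, so we make no claim for the resolutions used in current simulations. The test does not address nonsmooth critical curves, curves with a flat normal form, or partial barriers such as cantori. For aperiodic flows, such as the stratospheric circulation, only the finite-time Proposition applies. Finding constants small enough for routine computation remains open.
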